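# Provability Logic under Church's Thesis: A Universal Embedding and a Conservation Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The provability and preservativity logics of Heyting Arithmetic HA go beyond Löb's logic largely because HA has admissible rules that are not derivable. We show that the extended Church's thesis ECT₀ removes every such rule that can be stated without negation. This follows from an embedding theorem: every computable implicative lattice with the disjunction property embeds into the Lindenbaum algebra of HA + ECT₀, and likewise into that of Markov's Arithmetic. In the opposite direction, HA + ECT₀ is verifiably conservative over HA for propositional combinations of Σ₁-sentences. This determines its Σ₁-provability logic and its closed fragment. Together with a theorem of Mojtahedi, the two results place its provability logic strictly below that of HA.

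## 1 Introduction

*Provability logic* asks which propositional schemes a theory can verify about its own provability predicate. Classically the answer hardly depends on the theory: it is Löb's logic [Sol76]. A constructive theory, however, may be closed under a rule without proving the corresponding implication, and it may know this. An example is Mints's rule [Min76]:

$$(p\to q)\to p\vee r\quad/\quad((p\to q)\to p)\vee((p\to q)\to r).$$

Visser [Vis99] proved that HA admits the same propositional rules as the intuitionistic propositional calculus IPC. Iemhoff [Iem01] showed that these are generated by *Visser's rules*, of which Mints's rule is an instance. Written with the Lewis arrow ⥽, they become principles of the preservativity logic of HA [Iem03, LV18]. Related rules underlie the description of the Σ₁-provability logic of HA [AM18, VZ19] and Mojtahedi's description of its full provability logic [Moj22].

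Litak and Visser [LV19] emphasize that such logics need not grow with the theory, and they show that their fixpoint principles are stable under extension. How stable is the part that comes from rules? The natural test case is Church's thesis. The theory HA + ECT₀ axiomatizes Kleene's realizability, and adding Markov's principle gives Markov's Arithmetic MA. The propositional logic of HA + ECT₀ is IPC [Gav81], so its theorems do not distinguish it from HA at the propositional level. Questions about the rules and modal logics of such variants of HA are discussed in [Vis99], [BV06] and [LV18, Open Question 5.9].

### 1.1 Our Contributions

Our main result is the following (Theorem 6.1).

> Let T be HA + ECT₀ or MA. A computable implicative lattice embeds into the Lindenbaum algebra of T if and only if it has the disjunction property.

It applies more generally to the *Church theories* defined in §2. Consequently, a rule without ⊥ is admissible in T only if it is derivable in IPC. None of the underivable ones survives as a modal principle (§7). As a warm-up, §5 shows that the weaker thesis CT₀ already destroys Mints's rule.

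Our second result shows that Σ₁-substitutions cannot detect any of this (§8). The Σ₁-provability logics of HA + ECT₀ and HA coincide. In §9 we show that the embedding theorem cannot be extended to preserve ⊥, nor to give computable embeddings of all recursively enumerable algebras. We do not axiomatize the full provability logic of HA + ECT₀.

The closest earlier theorem is due to de Jongh and Visser [dJV96]. Following Shavrukov [Sha93], they embed the r.e. prime Heyting algebras into the Lindenbaum algebra of HA\*, a theory built to prove the completeness principle A → □A. Our theories do not prove that principle. On the recursion-theoretic side, Sorbi [Sor91] characterized the finite Brouwer algebras embeddable in the Medvedev lattice, and [CSSV02] treats the validity of ⊥-free formulas under realizability. Neither result concerns provability in a fixed theory. Our use of a machine that reacts to proofs about itself goes back to Solovay.

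## 2 Basics

A propositional formula is *positive* if it is built from atoms and ⊤ by ∧, ∨ and →.

We formulate HA with symbols for the primitive recursive functions. A formula is *negative* if it contains neither ∨ nor ∃. It is *almost negative* if it contains no ∨ and has ∃ only directly before atomic formulas. We write e·n for Kleene application. The scheme ECT₀ is

$$\forall x\,(Ax\to\exists y\,Bxy)\;\to\;\exists e\,\forall x\,\big(Ax\to e{\cdot}x{\downarrow}\wedge B(x,e{\cdot}x)\big),$$

where A is almost negative. The scheme CT₀ is the case A = ⊤. We write **E** for HA + ECT₀ and e **r** A for Kleene realizability.

We use the following standard facts [Tro73].

- **(F1)** PA is conservative over HA for negative formulas. Every formula is PA-equivalent to a negative one.
- **(F2)** E ⊢ A ↔ ∃e (e **r** A). Moreover, E ⊢ A iff HA ⊢ ∃e (e **r** A).
- **(F3)** Verifiably in HA, E is conservative over HA for almost negative sentences.

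**Definition 2.1.** A *Church theory* is an r.e. extension T of E such that:

1. whenever T proves a sentence ∃x Ax, it proves An for some numeral n;
2. every negative sentence provable in T is true.

Both E and MA are Church theories [Tro73]. Every Church theory is consistent and Σ₁-sound, and has the disjunction property.

## 3 Semantics

### 3.1 Algebraic Semantics

An *implicative lattice* is a lattice H with top ⊤ and an operation → such that a ∧ b ≤ c iff a ≤ b → c. It is *prime*, or has the *disjunction property*, if a ∨ b = ⊤ implies a = ⊤ or b = ⊤. It is *computable* if it has a surjective numbering by ℕ that makes the order decidable and the operations computable. We then refer to elements by their numbers.

A *point* is a decidable filter x such that a ∨ b ∈ x implies a ∈ x or b ∈ x. Points are given by decision programs. If H is computable and prime, then {⊤} is a point.

**Lemma 3.1.** *Let H be computable. From a point x and elements a, b with (a → b) ∉ x, one can compute a point y ⊇ x with a ∈ y and b ∉ y.*

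*Proof.* Put u₀ := a. If (uₙ ∧ n → b) ∉ x, put n into y and set uₙ₊₁ := uₙ ∧ n. Otherwise leave n out and set uₙ₊₁ := uₙ. Then y is decidable, and (uₘ → b) ∉ x for every m.

The set y′ := {z : (uₘ → z) ∈ x for some m} is a filter. It includes x ∪ y ∪ {a} and omits b. If n ∉ y, then (uₙ ∧ n → b) ∈ x, so n ∈ y′ would give b ∈ y′. Thus y = y′. Finally, if n, n′ ∉ y, then (uₘ ∧ (n ∨ n′) → b) ∈ x for large m, so n ∨ n′ ∉ y. ∎

### 3.2 Kripke Semantics

This subsection is needed only in §8. The material is standard; compare [IdJY21].

Let 𝔅 be a finite tree model for finitely many atoms, with root o. For a node w, let P_w be the conjunction of the atoms true at w, and F_w the disjunction of the others. Define

$$\beta_w\;:=\;P_w\to F_w\vee\bigvee\{\beta_v: v\text{ a child of }w\},\qquad \beta_{\mathfrak B}:=\beta_o .$$

By induction on the tree, a node k of a Kripke model refutes β_𝔅 iff there is a monotone map g from 𝔅 into the cone of k such that w and g(w) always force the same atoms.

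A formula is NNIL if the antecedents of its implications contain no implications.

**Lemma 3.2.**

a. *If ν is NNIL and the root of 𝔅 refutes ν, then IPC ⊢ ν → β_𝔅.*

b. *For each φ there are finitely many finite tree models 𝔅ᵢ, each refuting φ at its root, such that IPC ⊢ ⋀ᵢ β_{𝔅ᵢ} → φ.*

*Proof.* (a) For g as above, induction on ν shows that g(w) ⊩ ν implies w ⊩ ν. So a node refuting β_𝔅 refutes ν.

(b) Suppose k refutes φ. For each subformula α → γ of φ such that k forces neither α → γ nor α, choose a node above k that forces α and refutes γ. Repeat this at the chosen nodes. The set of forced subformulas grows at each step, so we obtain a finite tree 𝔅. Its nodes force the same subformulas of φ as their originals. Hence 𝔅 refutes φ, and k refutes β_𝔅.

So φ follows semantically from the set of all β_𝔅 with 𝔅 refuting φ. By strong completeness, finitely many of them prove it. ∎

## 4 Arithmetical Interpretations

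A *realization* \* assigns arithmetical sentences to atoms and commutes with the propositional connectives. A rule φ/ψ is *admissible in T* if T ⊢ φ\* implies T ⊢ ψ\* for every realization.

Relative to T, we read □ as provability in T. We read A ⥽ B as Σ₁-preservativity: for every Σ₁-sentence S, if T ⊢ S → A then T ⊢ S → B. We use three logics.

- Λ(T) consists of the □-formulas all of whose realizations are provable in T.
- Λ°(T) is the corresponding set of ⥽-formulas.
- Λ_Σ(T) is defined like Λ(T), with atoms realized only by Σ₁-sentences.

Write □ for □_HA. We need three known facts about HA.

- **(F4)** [Vis02] For every propositional χ there is a NNIL formula χ° in the same atoms such that IPC ⊢ χ° → χ and, for all Σ₁-sentences S̄, HA ⊢ □χ(S̄) → □χ°(S̄).
- **(F5)** (A consequence of q-realizability; see [Vis02] and [LV18, Theorem 5.6].) HA verifies the following. If σ is a Σ₁-sentence and HA ⊢ σ → A₁ ∨ … ∨ Aₘ, then there are Σ₁-sentences σᵢ with HA ⊢ σ → ⋁ᵢ σᵢ and HA ⊢ σᵢ → Aᵢ.
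- **(F6)** (Smoryński, in [Tro73].) Placing a root with domain ℕ below a family of Kripke models of HA yields a Kripke model of HA.

## 5 CT₀ Meets Mints's Rule

Church's thesis extracts a number from an implication, and that number can bound a search. This gives disjunctions that HA cannot obtain.

**Theorem 5.1.** *Let T be a consistent r.e. extension of HA + CT₀. There are sentences A, B such that T proves (A → B) → A ∨ ¬A, but proves neither (A → B) → A nor (A → B) → ¬A.*

*Proof.* By Rosser's construction, choose A = ∃w Rw such that T proves neither ¬A nor ¬¬A. Here R is primitive recursive and provably has at most one witness. Put

$$D(w,y):=\forall i<w\;\neg(i{\cdot}w{\downarrow}\wedge i{\cdot}w=y),\qquad B:=\exists y\,\forall w\,(Rw\to D(w,y)).$$

Reason in T and assume A → B. Since R is decidable, ∀w ∃y (Rw → D(w,y)). Let e be the index supplied by CT₀. If Rw and e < w, then D(w, e·w) is contradictory. So A is equivalent to ∃w ≤ e Rw, and A ∨ ¬A follows.

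If T proved (A → B) → A, it would prove ¬A → A, and hence ¬¬A.

By the pigeonhole principle and (F1), HA ⊢ ∀w ¬¬∃y D(w,y). Hence HA ⊢ A → ¬¬B. If T proved (A → B) → ¬A, it would prove A → ¬B, and hence ¬A. ∎

## 6 The Embedding

**Theorem 6.1.** *Let T be a Church theory and H a computable prime implicative lattice. There is a computable assignment a ↦ h(a) of arithmetical sentences such that:*

1. *E ⊢ h(⊤), and E ⊢ h(a ∘ b) ↔ (h(a) ∘ h(b)) for ∘ ∈ {∧, ∨, →};*
2. *T ⊢ h(a) → h(b) iff a ≤ b;*
3. *HA ⊢ ¬¬h(a).*

Primeness is necessary for an embedding, since T has the disjunction property.

The sentence h(a) will say that a has a good *certificate*. Church's thesis turns implications into certificates. Disjunctions are decided by consulting a table displayed by a machine. If T ever proves that some a ≠ ⊤ has a good certificate, the machine changes the display so that this certificate is not good.

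### 6.1 Certificates

Fix a machine M that runs in discrete time and can read its clock. We specify M in §6.3, using the recursion theorem.

Occasionally M prints a table, that is, a function from a finite initial segment of ℕ to ℕ ∪ {∞}. The *display* D_t is the last table printed before time t, disregarding any table shorter than an earlier one. Initially it is empty. Thus t ↦ D_t is primitive recursive, and HA proves that the domain of D_t never shrinks.

We code tuples so that components are smaller than the tuple. There are four kinds of *certificate*, each with a *label* in H.

- **Keys.** For all a and n, ⟨0, a, n⟩ is a certificate with label a.
- **Inferences.** Let c₁, …, cₘ be certificates, with 0 ≤ m ≤ 2, such that the meet of their labels is at most a. Then ⟨1, a, c₁, …, cₘ⟩ is a certificate with label a and *premises* c₁, …, cₘ.
- **Abstractions.** For all a, b and e, ⟨2, a → b, a, b, e⟩ is a certificate with label a → b.
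- **Choices.** Let c be a certificate whose label is at most a ∨ b. Suppose c ≤ t, both a and b lie in the domain of D_t, and D_t(a) ≤ D_t(b). Then ⟨3, a, b, c, t⟩ is a certificate with label a, *premise* c and *stamp* t.

In the last three clauses we suppress a final component, the unique computation verifying the condition on labels. With it, the relation Cert(c,a), "c is a certificate with label a", is primitive recursive.

The condition c ≤ t ensures the following.

> (†) For each τ, there are only finitely many choices with stamp below τ.

### 6.2 Refutations

Draw an *unmarked arrow* from each inference or choice to each of its premises. For an abstraction c = ⟨2, a → b, a, b, e⟩ and a key p = ⟨0, a, n⟩, there are two possibilities.

- If e·n is defined and is a certificate with label b, draw an arrow *marked p* from c to e·n.
- Otherwise, say that p *defeats* c.

No arrows leave keys.

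**Definition 6.2.** A *refutation* is a set I of certificates, containing at most one key, such that every c ∈ I other than a key satisfies one of these conditions:

- an unmarked arrow leads from c into I;
- some key outside I defeats c, or marks an arrow from c into I.

The machine may at some time designate one number as its *target*. Using a universal Σ₂-formula, let Bad(c) be the arithmetical formula saying:

> M designates a target, some Σ₂-set is a refutation containing the target, and c belongs to the one with the least index.

The empty set is a refutation, so PA proves that Bad defines a refutation. Let Good(c) be a negative formula that is PA-equivalent to ¬Bad(c). Define

$$h(a)\;:=\;\exists c\,\big(\mathrm{Cert}(c,a)\wedge\mathrm{Good}(c)\big).$$

**Lemma 6.3.** *HA proves the following.*

a. *An inference or choice whose premises are all good is good.*

b. *An abstraction ⟨2, a → b, a, b, e⟩ is good provided that, for every good key ⟨0, a, n⟩, the value e·n is defined and is a good certificate with label b.*

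c. *The keys ⟨0, a, 0⟩ and ⟨0, a, 1⟩ do not both fail to be good.*

*Proof.* In PA these follow directly from Definition 6.2. Statements (a) and (c) can be written as negative formulas. So can (b), once the assertion about e·n is weakened to its double negation, which only strengthens (b). Now apply (F1). ∎

### 6.3 The Machine

A *chain* is a sequence X = (x₀, …, x_k) of points with {⊤} = x₀ ⊆ … ⊆ x_k. Its *rank function* r_X sends a to the least i with a ∈ xᵢ, and to ∞ if there is no such i.

**Phase 1.** For m = 0, 1, 2, …, the machine prints the rank function of the chain (x₀) on {0, …, m}. It then checks whether m codes a T-proof of Cert(c,a) ∧ Good(c), for numerals c and a with a ≠ ⊤ in H. At the first success it designates c as its target and enters Phase 2.

**Phase 2.** The machine calls Attack((x₀), 0, c).

The procedure Attack(X, τ, c₀) maintains a *current certificate* c, initially c₀. Let x be the last point of X. The procedure runs in rounds. In each round it first idles until the time exceeds c, and then acts according to the kind of c.

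1. *If c is an inference,* it replaces c by a premise whose label is not in x.
2. *If c is a choice with stamp t,* it returns c when t < τ. Otherwise it replaces c by its premise.
3. *If c is an abstraction ⟨2, a → b, a, b, e⟩,* it proceeds as follows.
   - It computes a point y ⊇ x with a ∈ y and b ∉ y, by Lemma 3.1. Let X′ be X followed by y.
   - It prints r_{X′} on the current domain. Let τ′ be the first time at which this printing is reflected in the display.
   - For n = 0, 1, 2, …, it computes e·n and calls Attack(X′, τ′, e·n). It stops as soon as two of these calls have returned the same value d.
   - It replaces c by d.

The machine halts if c is a key or an instruction is inapplicable. Its program refers to the formulas Cert and Good, which depend on its index. The recursion theorem supplies such a machine.

**Lemma 6.4.** *Suppose M designates a target that is a certificate with label different from ⊤. Then some Σ₂-set is a refutation containing the target.*

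*Proof.* Call the target s. A *path* is a finite, possibly empty, sequence of consecutive arrows. Let K(c) be the set of keys q that can be reached from c by a path with no arrow marked q. These keys behave like the free variables of c:

$$\begin{aligned}K(d)&\subseteq K(c)&&\text{if an unmarked arrow leads from $c$ to $d$,}\\ K(d)&\subseteq K(c)\cup\{p\}&&\text{if an arrow marked $p$ leads from $c$ to $d$.}\end{aligned}\tag{‡}$$

*Two easy cases.* Suppose q ∈ K(s). The certificates on a path witnessing this form a finite refutation, because q is the only key among them and marks no arrow of the path. Suppose instead that a path leads from s to a defeated abstraction. Its certificates include no key, and again they form a finite refutation.

So assume that K(s) = ∅ and that no abstraction reachable from s is defeated.

*The display.* Consider a call Attack(X, τ, c₀). From time τ until the call returns, the display is always a restriction of r_Y for some chain Y extending X. For the outermost call this is clear. For any other call it holds at time τ. Every later printing in this interval is performed inside this call or inside an earlier call with the same X and τ.

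*The invariant.* We claim that the following hold at the start of every round of every call Attack(X, τ, c₀), where x is the last point of X.

- (i) The current c is a certificate whose label is not in x.
- (ii) There are paths from s to c₀ and from c₀ to c.
- (iii) K(c) ⊆ K(c₀), and every key in K(c₀) has its label in x.

We argue by induction on time. The claim holds initially because K(s) = ∅. Consider a round at whose start it holds.

The certificate c is not a key. Otherwise c ∈ K(c), and (i) would contradict (iii).

If c is an inference, some premise has its label outside the filter x. The invariant is preserved by (‡).

Let c = ⟨3, a, b, c′, t⟩ with t ≥ τ. After the idling, t lies in the past. So D_t is a restriction of r_Y for a chain Y extending X = (x₀, …, x_k). Since a ∉ x_k, we have

$$k<D_t(a)\le D_t(b),$$

and therefore b ∉ x_k. By primeness a ∨ b ∉ x_k, so the label of c′ is not in x_k. The invariant is again preserved by (‡).

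Let c = ⟨2, a → b, a, b, e⟩, and put pₙ := ⟨0, a, n⟩. By (i), Lemma 3.1 applies. By (ii), no key defeats c, so every e·n is defined and is a certificate with label b ∉ y. By (‡), K(e·n) ⊆ K(c) ∪ {pₙ}, and all these keys have their labels in y. Hence each subcall begins with the invariant satisfied.

Now suppose that the subcalls for n ≠ n′ both return d. By their invariants, d is reachable from c and its label is outside y, hence outside x. Moreover,

$$K(d)\subseteq\big(K(c)\cup\{p_n\}\big)\cap\big(K(c)\cup\{p_{n'}\}\big)=K(c).$$

This proves the claim. It also shows that every instruction reached is applicable, and that every replacement of a current certificate follows a nonempty path.

*The refutation.* Call a certificate *perpetual* if it is at some time current in a call that never returns. Let I be the set of certificates from which a path leads to a perpetual one. Being perpetual is a Σ₂-condition and the arrows are r.e., so I is Σ₂.

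The outermost call has τ = 0 and therefore never returns. So s ∈ I. Keys are never current and have no outgoing arrows, so I contains no key. It remains to show that an arrow leads from every c ∈ I into I. This is clear if c is not perpetual.

Let c be current in some round of a call that never returns. If the round ends, the next current certificate is perpetual and is reached from c by a nonempty path.

If the round never ends, then c is an abstraction. Its subcalls can return only choices with stamp below the fixed time τ′. By (†), only finitely many subcalls can return before a value repeats. So some subcall never returns. Its initial certificate e·n is perpetual, and an arrow leads to it from c. ∎

### 6.4 Proof of Theorem 6.1

*The machine never designates a target.* Suppose it designates c. Then T proves the negative sentence Cert(c,a) ∧ Good(c) for some a ≠ ⊤, so this sentence is true. But Lemma 6.4 makes Bad(c) true, a contradiction.

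By the numerical existence property, it follows that

$$T\vdash h(a)\quad\text{implies}\quad a=\top. \tag{$*$}$$

It also follows that Phase 1 runs forever, so every number eventually enters the domain of the display.

*Top and conjunction.* Inferences and Lemma 6.3(a) show that HA proves h(⊤) and h(a) ∧ h(b) → h(a ∧ b). They also show that HA proves h(a) → h(b) whenever a ≤ b. This gives the law for ∧, and also

$$h(a)\vee h(b)\to h(a\vee b),\qquad h(a\to b)\to(h(a)\to h(b)).$$

*Disjunction.* Fix a standard time t₀ at which a and b lie in the domain of the display. Reason in HA. Given a good certificate c with label a ∨ b, put t := max(c, t₀). Either D_t(a) ≤ D_t(b) or D_t(b) ≤ D_t(a). So one of ⟨3, a, b, c, t⟩ and ⟨3, b, a, c, t⟩ is a certificate, and it is good by Lemma 6.3(a). Hence h(a) ∨ h(b).

*Implication.* Reason in E and assume h(a) → h(b). Then

$$\forall n\,\big(\mathrm{Good}(\langle0,a,n\rangle)\to\exists d\,(\mathrm{Cert}(d,b)\wedge\mathrm{Good}(d))\big).$$

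The antecedent is negative, so ECT₀ supplies an index e as in Lemma 6.3(b). The abstraction ⟨2, a → b, a, b, e⟩ is good, and h(a → b) follows. This proves (1).

If T ⊢ h(a) → h(b), then (1) and (∗) give a → b = ⊤, that is, a ≤ b. The converse was shown above. This proves (2). Finally, (3) follows from Lemma 6.3(c). ∎

## 7 Rules and Modal Principles

**Corollary 7.1.** *Let T be a Church theory and let φ, ψ be positive formulas. The following are equivalent.*

1. *IPC ⊢ φ → ψ.*
2. *φ ⥽ ψ belongs to Λ°(T).*
3. *□φ → □ψ belongs to Λ(T).*
4. *The rule φ/ψ is admissible in T.*

*Proof.* The implications (1) ⇒ (2) ⇒ (3) are immediate. The implication (3) ⇒ (4) follows from Σ₁-completeness and Σ₁-soundness.

Suppose (1) fails. Take a finite Kripke model whose root forces φ and refutes ψ. Its upsets form a finite prime implicative lattice. Apply Theorem 6.1 and put p\* := h(⟦p⟧), where ⟦p⟧ is the set of nodes forcing p. Then T ⊢ χ\* ↔ h(⟦χ⟧) for all positive χ. So T proves φ\* but not ψ\*. ∎

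**Corollary 7.2.** *Let T be a Church theory, and let Γ be a decidable, deductively closed set of positive formulas with the disjunction property. There is a realization such that, for positive φ, T ⊢ φ\* iff φ ∈ Γ.*

*Proof.* Apply Theorem 6.1 to the Lindenbaum algebra of Γ. ∎

**Remark 7.3.** Let H be a nontrivial computable prime Heyting algebra whose nonzero elements are closed under meets. Then H embeds with ⊥ preserved. Apply Theorem 6.1 to H ∖ {0} and put h(0) := ⊥. Clause (3) takes care of negation.

## 8 Conservativity for Σ₁-Substitutions

**Theorem 8.1.** *For every propositional formula φ and all Σ₁-sentences S̄,*

$$\mathsf{HA}\vdash\Box_{\mathsf E}\,\varphi(\bar S)\to\Box\,\varphi(\bar S).$$

*Proof.* By Lemma 3.2(b), it suffices to fix a finite tree model 𝔅 whose root o refutes φ, and to prove

$$\mathsf{HA}\vdash\Box_{\mathsf E}\,\varphi(\bar S)\to\Box\,\beta_{\mathfrak B}(\bar S).$$

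*Naming the nodes.* Expand 𝔅 to 𝔅⁺ by new atoms q_v, where q_v is true exactly at the nodes w ≥ v. Write P⁺_w, F⁺_w and β⁺_w for the formulas of §3.2 associated with 𝔅⁺. For an upset U, put q_U := ⋁_{v∈U} q_v. Let δ be the conjunction of q_o and all formulas

$$q_U\wedge q_V\to q_{U\cap V},\qquad (q_U\to q_V)\to q_{U\to V},\qquad p\leftrightarrow q_{[\![p]\!]}.$$

Here U and V range over upsets, U → V is their Heyting implication, and p ranges over the original atoms.

By induction on ψ, IPC ⊢ δ → (ψ ↔ q_{⟦ψ⟧}) for all ψ in the original atoms. Put χ := δ → q_{⟦φ⟧}. Then IPC ⊢ φ → χ, and the root of 𝔅⁺ refutes χ. All disjunctions in χ are disjunctions of atoms. So every Σ₁-instance of χ is HA-equivalent to an almost negative sentence.

*Interpreting the names.* We interpret q_v by the Σ₁-sentence N_v saying that a certain machine eventually visits v. From now on, propositional formulas stand for their instances under S̄ and the N_v.

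The machine, defined by the recursion theorem, first searches for *data*. Data consist of Σ₁-sentences σ_w, one for each node, together with HA-proofs of σ_o and of

$$\sigma_w\wedge P^+_w\;\to\;F^+_w\vee\bigvee\{\sigma_v:v\text{ a child of }w\}\tag{$1_w$}$$

for every w. Having found data, it visits o. At a node w it searches in parallel for witnesses of the σ_v, for v a child of w, and moves to the first child for which it finds one.

*Data exist.* Reason in HA and assume □_E φ. Then □_E χ, so □χ by (F3), and □χ° by (F4). The root of 𝔅⁺ refutes χ°, so Lemma 3.2(a) gives □β⁺_o.

Put σ_o := (0 = 0). Given σ_w with □(σ_w → β⁺_w), apply (F5) to the Σ₁-sentence σ_w ∧ P⁺_w. This yields sentences σ_v for the children of w such that (1_w) is provable and □(σ_v → β⁺_v). Proceeding through the tree, we obtain data. So the machine's search succeeds.

*Removing the names.* Let σ_w now denote the sentences the machine actually finds. By Σ₁-completeness, HA proves that it finds them. Hence HA proves N_o and the following:

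- N_w → σ_w;
- N_w → N_u, for u ≤ w;
- N_w ∧ N_u → ⋁{N_v : v a child of w}, for u ≰ w;
- N_w ∧ σ_u → ⋁{N_v : v a child of w}, for u a child of w.

Combining these with (1_w), HA proves

$$N_w\wedge P_w\;\to\;F_w\vee\bigvee\{N_v:v\text{ a child of }w\}.$$

By induction from the leaves, HA proves N_w → β_w for each w. Since it proves N_o, we obtain □β_𝔅. ∎

**Corollary 8.2.** *Λ_Σ(E) = Λ_Σ(HA). In particular, Λ(E) and Λ(HA) have the same closed fragment.*

*Proof.* Fix a Σ₁-realization. Let φ^E and φ^HA be the two readings of a modal formula φ. Both are propositional combinations of Σ₁-sentences. We have HA ⊢ φ^E ↔ φ^HA by induction on φ, since Theorem 8.1 and the induction hypothesis give

$$\Box_{\mathsf E}\psi^{\mathsf E}\leftrightarrow\Box\psi^{\mathsf E}\leftrightarrow\Box\psi^{\mathsf{HA}}.$$

By Theorem 8.1 and the soundness of HA, E ⊢ φ^E iff HA ⊢ φ^E. ∎

Thus the decidable logic iH_σ, shown in [AM18] to equal Λ_Σ(HA), is also the Σ₁-provability logic of HA + ECT₀.

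For the next inclusion, and only there, we use a result from Mojtahedi's preprint [Moj22]: if φ ∉ Λ(HA), then some substitution instance of φ lies outside Λ_Σ(HA).

**Corollary 8.3.** *Λ(E) is strictly contained in Λ(HA).*

*Proof.* If φ ∈ Λ(E), all its substitution instances lie in Λ_Σ(E) = Λ_Σ(HA). So φ ∈ Λ(HA).

Let α/γ be Mints's rule. Then □α → □γ belongs to Λ(HA) [Iem03]. The rule is positive and not derivable, so this formula is outside Λ(E) by Corollary 7.1. ∎

## 9 Two Limits of the Embedding Theorem

Both limits come from the following familiar use of (F6).

**Lemma 9.1.** *Let R = ∀x (Ax → Bx) and ∃z Cz be sentences with HA + R ⊢ ∃z Cz. Then HA + R proves ∃x Ax, or proves Cm for some numeral m.*

*Proof.* Otherwise take Kripke models of HA + R refuting ∃x Ax and each Cm, and add a root by (F6). The root forces no instance of A, so it forces R. It does not force ∃z Cz, a contradiction. ∎

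**Theorem 9.2.** *Harrop's rule ¬p → q ∨ r / (¬p → q) ∨ (¬p → r) is admissible in E. Hence some finite prime Heyting algebra has no ⊥-preserving embedding into the Lindenbaum algebra of E.*

*Proof.* Suppose E ⊢ ¬A → B ∨ C, and put R := ∀x (x **r** A → ⊥). By (F2), HA + R ⊢ ∃z (z **r** (B ∨ C)). By Lemma 9.1, HA + R is inconsistent or proves m **r** (B ∨ C) for some m. In either case it proves that B is realized or proves that C is realized. Since E ⊢ R ↔ ¬A, the rule follows by (F2).

The rule is not derivable, so it fails in the algebra of some finite rooted frame. ∎

**Theorem 9.3.** *Some prime implicative lattice with an r.e. presentation has no computable embedding into the Lindenbaum algebra of E.*

*Proof.* Let X and Y be disjoint, recursively inseparable r.e. sets. Let Γ have the axioms

- (aₙ → bₙ) → cₙ ∨ dₙ, for all n;
- aₙ → bₙ and cₙ, for n ∈ X;
- aₙ → bₙ and dₙ, for n ∈ Y.

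Let k be the one-point model making true just the cₙ with n ∈ X, the dₙ with n ∈ Y, and the aₙ with n ∉ X ∪ Y. It satisfies Γ. Below k and any two models of Γ, place a root forcing just these cₙ and dₙ. The result satisfies Γ, so Γ has the disjunction property.

Suppose a computable embedding of its positive Lindenbaum algebra sends the atoms to Aₙ, Bₙ, Cₙ, Dₙ. Let fₙ be the program that searches for a numeral HA-provably realizing Aₙ → Bₙ and then applies it to its input. Let Rₙ be the sentence fₙ **r** (Aₙ → Bₙ).

By (F2) and Lemma 9.1, there is a sentence among Aₙ, Cₙ, Dₙ that HA + Rₙ proves to be realized. Proof search finds one, uniformly in n. If n ∈ X ∪ Y, then HA ⊢ Rₙ, so the sentence found is provable in E. The model k shows that it must be Cₙ when n ∈ X, and Dₙ when n ∈ Y. This separates X and Y recursively, a contradiction. ∎

## 10 Conclusions and Future Work

We have determined two parts of the provability logic of HA + ECT₀. On Σ₁-substitutions it agrees with that of HA. On positive rules it contains only what IPC already derives. The preservativity logic of HA + ECT₀ therefore cannot be axiomatized over Visser's principles. By Theorem 9.2, however, some underivable rules involving negation remain admissible.

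**Open Question 10.1.** Is admissibility in HA + ECT₀ decidable for rules containing ⊥? What are its full provability and preservativity logics?

**Open Question 10.2.** Does Theorem 6.1 hold with CT₀ in place of ECT₀? Our proof applies the thesis under the negative hypothesis that a key is good, whereas Theorem 5.1 needs only CT₀.

## References

- [AM18] M. Ardeshir and M. Mojtahedi. The Σ₁-provability logic of HA. *Ann. Pure Appl. Logic* 169 (2018), 997–1043.
- [BV06] L. Beklemishev and A. Visser. Problems in the logic of provability. In *Mathematical Problems from Applied Logic I*, Springer, 2006, 77–136.
- [CSSV02] A. Chernov, D. Skvortsov, E. Skvortsova and N. Vereshchagin. Variants of realizability for propositional formulas and the logic of the weak law of excluded middle. In *Computer Science Logic 2002*, Springer.
- [dJV96] D. de Jongh and A. Visser. Embeddings of Heyting algebras. In *Logic: From Foundations to Applications*, Oxford University Press, 1996.
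- [Gav81] Yu. V. Gavrilenko. Recursive realizability from the intuitionistic point of view. *Soviet Math. Dokl.* 23 (1981).
- [IdJY21] J. Ilin, D. de Jongh and F. Yang. NNIL-formulas revisited: universal models and finite model property. *J. Logic Comput.* 31 (2021).
- [Iem01] R. Iemhoff. On the admissible rules of intuitionistic propositional logic. *J. Symbolic Logic* 66 (2001).
- [Iem03] R. Iemhoff. Preservativity logic: an analogue of interpretability logic for constructive theories. *Math. Logic Quart.* 49 (2003).
- [LV18] T. Litak and A. Visser. Lewis meets Brouwer: constructive strict implication. *Indag. Math.* 29 (2018).
- [LV19] T. Litak and A. Visser. Lewisian fixed points I: two incomparable constructions. arXiv:1905.09450.
- [Min76] G. Mints. Derivability of admissible rules. *J. Soviet Math.* 6 (1976).
- [Moj22] M. Mojtahedi. On the provability logic of HA. arXiv:2206.00445.
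- [Sha93] V. Yu. Shavrukov. Subalgebras of diagonalizable algebras of theories containing arithmetic. *Dissertationes Math.* 323 (1993).
- [Sol76] R. Solovay. Provability interpretations of modal logic. *Israel J. Math.* 25 (1976).
- [Sor91] A. Sorbi. Embedding Brouwer algebras in the Medvedev lattice. *Notre Dame J. Formal Logic* 32 (1991).
- [Tro73] A. S. Troelstra, editor. *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*. Lecture Notes in Math. 344, Springer, 1973.
- [Vis99] A. Visser. Rules and arithmetics. *Notre Dame J. Formal Logic* 40 (1999).
- [Vis02] A. Visser. Substitutions of Σ⁰₁-sentences: explorations between intuitionistic propositional logic and intuitionistic arithmetic. *Ann. Pure Appl. Logic* 114 (2002).
- [VZ19] A. Visser and J. Zoethout. Provability logic and the completeness principle. *Ann. Pure Appl. Logic* 170 (2019).
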